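\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\hP}{\hat\Phi}
\newcommand{\hX}{\hat X}

\begin{document}
\title{\bf\large Competitive exclusion, bi-stability and coexistence in advective patchy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two species that compete in a homogeneous stream of $n$ patches flowing into a lake and differ only in their diffusion and advection rates. Chen, Shi, Shuai and Wu proved competitive exclusion in two regions of the parameter plane and conjectured that stable coexistence never occurs. We prove the conjecture, and find the exact regions of exclusion, for two patches, for all sufficiently long streams, and under an explicit lower bound on the growth rate. We also show that the conjecture is false for every $n\ge3$. Under weak advection we find the sharp diffusion threshold beyond which stable coexistence appears.
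\end{abstract}

\section{Introduction}
A population in a stream loses individuals to the current, and random movement offsets part of this loss. Faster diffusion and slower advection are therefore both advantages. The outcome is less clear when each of two competitors has one of them. We study this question for the patch model
\begin{equation}\label{model}
\begin{cases}
u_i'=[(d_1D+q_1Q)\bm u]_i+u_i(r-u_i-v_i),\\
v_i'=[(d_2D+q_2Q)\bm v]_i+v_i(r-u_i-v_i),
\end{cases}\qquad i=1,\dots,n.
\end{equation}
Here $n\ge2$, $r>0$ is the growth rate, and $d_k,q_k>0$ are the diffusion and advection rates. The movement matrices are defined by
\begin{equation}\label{move}
[(dD+qQ)\bm w]_i=(d+q)(w_{i-1}-w_i)+d(w_{i+1}-w_i),\qquad w_0=\tfrac{d}{d+q}w_1,\quad w_{n+1}=w_n.
\end{equation}
Patch $1$ is the upstream end, and patch $n$ drains into a lake. This is case (a) of Chen, Shi, Shuai and Wu \cite{CSSW}. We regard $\bm u$ as the resident and write $E_1=(\bm u^*,\bm0)$ and $E_2=(\bm0,\bm v^*)$ for the semi-trivial equilibria.

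For the reaction-diffusion-advection counterpart of \eqref{model}, selection for faster diffusion was shown in \cite{LL,LZ}, and exclusion results with both rates varying were obtained in \cite{ZZ}. For \eqref{model}, the main theorem of \cite{CSSW} (Theorem 4.6 there) says that $E_1$ is globally stable if $(d_2,q_2)\in G_1$ and that $E_2$ is globally stable if $(d_2,q_2)\in G_2$, where
\[
G_1=\Big\{q\ge q_1,\ \frac dq\le\frac{d_1}{q_1}\Big\}\setminus\{(d_1,q_1)\},\qquad
G_2=\Big\{q\le q_1,\ \frac dq\ge\frac{d_1}{q_1}\Big\}\setminus\{(d_1,q_1)\}.
\]
Between these regions lie two invasion curves: $E_1$ is linearly stable for $q_2>q_1^*(d_2)$, and $E_2$ is linearly stable for $q_2<q_2^*(d_2)$. The global dynamics there was left open, and simulations led to the following conjecture \cite[Section 5.1]{CSSW}:
\begin{itemize}
\item[\textbf{C}.] For $d_2\ne d_1$ one has $q_1^*(d_2)<q_2^*(d_2)$, and \eqref{model} has no stable positive equilibrium.
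\end{itemize}
Later work has treated varying drift \cite{CLW1}, three heterogeneous patches \cite{CLW2} and a branched river \cite{YC}. In \cite{CLW2}, as in \cite{CSSW}, the choice between coexistence and bi-stability rests on an eigenvalue whose sign is not determined. Both outcomes are known in a continuous model with unequal growth rates \cite{LNW}. We know of no earlier proof or disproof of \textbf{C}.

We extend competitive exclusion from $G_1\cup G_2$ up to the invasion curves, which is as far as it can go. Theorem \ref{main} shows that \textbf{C} holds, that $E_1$ is globally attractive exactly when $q_2\ge q_2^*(d_2)$, and that $E_2$ is globally attractive exactly when $q_2\le q_1^*(d_2)$, in each of the cases
\[
n=2,\qquad 2r\ge\max\{d_1,d_2\}+5q_1,\qquad n\ge n_0(r,d_1,q_1).
\]
Since $n_0$ does not depend on $(d_2,q_2)$, this classifies the dynamics on the whole quadrant for long streams. Some hypothesis is necessary. For every $n\ge3$ and small $q_1$, Theorem \ref{weak} gives a threshold $d^*$ such that \textbf{C} holds if $\max\{d_1,d_2\}<d^*$ and fails if $\max\{d_1,d_2\}>d^*$. Beyond the threshold there can be a globally attractive positive equilibrium, or two positive equilibria.

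Our main tool is a comparison of the linearized problem with the difference between an equilibrium and its shift by one patch. This adapts the classical device of differentiating a steady state. The density ratios that we use are discrete versions of the logarithmic derivatives in \cite{LL,LZ}, and the symmetrizing weights are those of \cite{CSSW}.

Section 2 collects known results. Section 3 proves the instability of positive equilibria, Section 4 treats the global dynamics, and Section 5 discusses the scope of the results.

\section{Preliminaries}
Let $s(A)$ be the spectral bound of a matrix $A$, and put $\la_1(d,q,\bm m)=s(dD+qQ+\operatorname{diag}(m_i))$ and $\bm r=(r,\dots,r)$. An equilibrium is \emph{linearly stable} (\emph{unstable}) if the spectral bound of its Jacobian is negative (positive). It is \emph{globally attractive} if it attracts all nonnegative solutions with $\bm u(0)\ne\bm0$ and $\bm v(0)\ne\bm0$. The resident persists, that is, $E_1$ exists, under the assumption
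\begin{itemize}
\item[\textbf{H}.] $\la_1(d_1,q_1,\bm r)>0$.
\end{itemize}

\begin{lemma}[{\cite[Sections 3.1 and 4.1]{CSSW}}]\label{known}
Suppose that \textbf{H} holds. For each $d_2>0$ there are positive numbers $q_1^*(d_2),q_2^*(d_2)<q^*_{\bm r}(d_2)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $E_2$ exists if and only if $q_2<q^*_{\bm r}(d_2)$. Otherwise $E_1$ is globally attractive.
\item[\rm(ii)] $\la_1(d_2,q_2,\bm r-\bm u^*)$ has the sign of $q_1^*(d_2)-q_2$. When $E_2$ exists, $\la_1(d_1,q_1,\bm r-\bm v^*)$ has the sign of $q_2-q_2^*(d_2)$.
\item[\rm(iii)] There is no positive equilibrium if $(d_2,q_2)\in G_1\cup G_2$.
\end{enumerate}
\end{lemma}

The two eigenvalues in (ii) govern the linear stability of $E_1$ and $E_2$, respectively. In \cite{CSSW}, $q_1^*$ is denoted by $q^*_{\bm r-\bm u^*}$.

The semiflow $S_t$ of \eqref{model} has bounded orbits. On positive vectors it is strongly monotone for the order given by the cone $K=\mathbb R^n_+\times(-\mathbb R^n_+)$. We use the following facts; see \cite[Chapter 1]{Smith} for (i) and (ii), and \cite{HSW,LM} for (iii).

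\begin{lemma}\label{mono}
Let $\bm w,\bm w'\in\mathbb R^{2n}$ be positive.
\begin{enumerate}
\item[\rm(i)] If $S_T\bm w\gg_K\bm w$ for some $T>0$, then $S_t\bm w$ converges to an equilibrium $\gg_K\bm w$. The same holds with the order reversed.
\item[\rm(ii)] Suppose that $\bm w\ll_K\bm w'$ and that both limit sets consist of positive vectors. Then either $\omega(\bm w)\ll_K\omega(\bm w')$, or the two limit sets are the same set of equilibria and $S_t\bm w'-S_t\bm w\to\bm0$.
\item[\rm(iii)] Suppose that $E_1$ and $E_2$ exist. If there is no positive equilibrium, one of them is globally attractive. If both are linearly unstable and the positive equilibrium is unique, then it is globally attractive.
\end{enumerate}
\end{lemma}

\section{Instability of positive equilibria}
Let $(\bm u,\bm v)$ be a positive equilibrium with $(d_1,q_1)\ne(d_2,q_2)$, and put $a_k=d_k+q_k$ and $\beta_k=d_k/a_k$. By Lemma \ref{known}(iii), we may label the species \emph{throughout this section} so that
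\[
q_1<q_2,\qquad\beta_1<\beta_2,\qquad\text{and hence}\qquad d_1<d_2,\quad a_1<a_2.
\]

\subsection{Some properties of the equilibrium}
Put $m_i=r-u_i-v_i$ and $g_i=m_i-m_{i+1}$ for $1\le i\le n$, with $m_{n+1}=0$. Using the boundary values in \eqref{move}, define
\begin{align*}
x_i&=u_{i+1}/u_i,&\mu_i&=\beta_1x_i^2,&P_i&=a_1(1-1/x_{i-1}),&\Pi_i&=P_i-P_{i+1},\\
y_i&=v_{i+1}/v_i,&\nu_i&=\beta_2y_i^2,&R_i&=a_2(1-1/y_{i-1}),&\Sigma_i&=R_i-R_{i+1}.
\end{align*}
Thus $x_0=1/\beta_1$, $x_n=1$, $P_1=q_1$ and $P_{n+1}=0$. The equilibrium equations give
\begin{align}
&P_i=m_i+d_1(x_i-1)=m_i+\beta_1x_iP_{i+1},\label{P}\\
&g_i=u_{i+1}P_{i+1}/a_1+v_{i+1}R_{i+1}/a_2\quad(i<n),\label{g}\\
&\Pi_i=g_i+\beta_1x_ix_{i+1}\Pi_{i+1}\quad(i<n),\qquad\Pi_n=g_n,\label{Pi}\\
&\Pi_i=m_i-(x_i-1)(q_1-P_{i+1}),\qquad x_1\Pi_1=m_1,\label{Pi2}\\
&\sqrt{\mu_i}+1/\sqrt{\mu_{i-1}}=2-e_i,\qquad e_i:=(m_i-\gamma_1)/\sqrt{a_1d_1},\label{ric}
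\end{align}
where $\gamma_k=(\sqrt{a_k}-\sqrt{d_k})^2$. We use the same equation numbers for the analogous identities of the second species.

\begin{lemma}\label{shape}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] $m_1>\dots>m_n>0$, the sequences $x_i$ and $y_i$ are strictly decreasing, and $m_i\le P_i,R_i\le\sum_{j\ge i}m_j$.
\item[\rm(ii)] There is $i_*\in\{0,\dots,n-1\}$ such that $\mu_i>\nu_i$ for $i<i_*$, $\mu_{i_*}\ge\nu_{i_*}$, and $\mu_i<\nu_i$ for $i>i_*$.
\item[\rm(iii)] For $1\le i<n$ we have $\Delta_i:=\Sigma_i-\Pi_i>0$, $R_{i+1}\ge P_{i+1}$, and
\begin{equation}\label{xy}
\frac{x_i-1}{y_i-1}>1+\frac{\Delta_1}{q_1}.
\end{equation}
In particular, $\Lambda_i:=1/y_i-1/x_i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $m_n\le0$, downward induction in \eqref{P} and \eqref{g} gives $m_i,P_i,R_i\le0$ for all $i$, contrary to $P_1=q_1$. So $m_n>0$, and the same induction gives $g_i,P_i,R_i>0$. By \eqref{Pi} and \eqref{Pi2}, $0<\Pi_i,\Sigma_i\le m_i$, and the assertions follow.

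(ii) Let $\delta_i=\sqrt{\mu_i}-\sqrt{\nu_i}$, so that $\delta_0>0>\delta_n$. By \eqref{ric}, $\delta_i=\delta_{i-1}/\sqrt{\mu_{i-1}\nu_{i-1}}+b_i$, where
\[
b_i=\text{const}-m_i\big((a_1d_1)^{-1/2}-(a_2d_2)^{-1/2}\big)
\]
is increasing in $i$. If $\delta_{i-1}\le0\le\delta_i$ for some $i$, then $b_j\ge0$ for $j\ge i$, and so $\delta_n\ge0$. This is impossible, which proves (ii).

(iii) Set $\Delta_0=0$ and note that $\Delta_n=0$. By \eqref{Pi}, and by $x_1\Pi_1=y_1\Sigma_1$ when $i=0$,
\[
\Delta_i=\sqrt{\nu_i\nu_{i+1}}\,\Delta_{i+1}+\big(\sqrt{\nu_i\nu_{i+1}}-\sqrt{\mu_i\mu_{i+1}}\big)\Pi_{i+1},\qquad0\le i<n.
\]
The last term is negative for $i<i_*$ and positive for $i>i_*$. Induction upward from $0$ and downward from $n$ gives $\Delta_i>0$ for $1\le i<n$. Hence $R_i\ge P_i$ and $q_2-R_{i+1}\ge q_1-P_{i+1}+\Delta_1$. By \eqref{Pi2},
\begin{equation}\label{Delta}
\Delta_i=(x_i-1)(q_1-P_{i+1})-(y_i-1)(q_2-R_{i+1}),
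\end{equation}
and \eqref{xy} follows.
\end{proof}

\subsection{The linearized problem}
Write a perturbation as $(\bm\xi,-\bm\zeta)$. In the variables $(\bm\xi,\bm\zeta)$ the Jacobian $\mathcal A$ is irreducible and essentially nonnegative. Suppose that the equilibrium is \emph{not} linearly unstable. Then there is $(\bm\xi,\bm\zeta)\gg\bm0$ such that $\mathcal A(\bm\xi,\bm\zeta)$ has a nonpositive first entry and all other entries zero. Indeed, we may take the Perron vector if $s(\mathcal A)=0$, and the first column of $-\mathcal A^{-1}$ if $s(\mathcal A)<0$. Normalize $\zeta_n=1$, put $h_i=\xi_i-\zeta_i$, and define
\begin{equation}\label{PhiX}
\Phi_i=h_i+\mu_i\Phi_{i+1},\qquad X_i=h_i+\nu_iX_{i+1},\qquad\Phi_{n+1}=X_{n+1}=0.
\end{equation}
With $\phi_i=\xi_i/u_i$, the first block of $\mathcal A(\bm\xi,\bm\zeta)$ has entries
\[
u_i\big[a_1(\phi_{i-1}-\phi_i)/x_{i-1}+d_1x_i(\phi_{i+1}-\phi_i)-h_i\big],
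\]
where $\phi_0=\phi_1$ and $\phi_{n+1}=\phi_n$. The second block is similar. Our conditions therefore read
\begin{equation}\label{lin}
\xi_i=\frac{\xi_{i+1}}{x_i}+\frac{u_{i+1}\Phi_{i+1}}{a_1},\quad
\zeta_i=\frac{\zeta_{i+1}}{y_i}-\frac{v_{i+1}X_{i+1}}{a_2}\quad(i<n),\qquad\Phi_1\ge0=X_1.
\end{equation}

Let $\hP,\hX$ solve \eqref{PhiX} with $h_i$ replaced by $y_ig_i$. By \eqref{Pi} and Lemma \ref{shape},
\[
\hX_i=y_i\Sigma_i,\qquad\Pi_i\le\hP_i\le x_i\Pi_i,\qquad\hP_1<x_1\Pi_1=m_1=\hX_1.
\]
Moreover,
\begin{equation}\label{hat}
\hX_i-\hP_i=\nu_i(\hX_{i+1}-\hP_{i+1})+(\nu_i-\mu_i)\hP_{i+1}.
\end{equation}
Induction upward from $1$ and downward from $n$, using Lemma \ref{shape}(ii), shows that $\hX_i>\hP_i$ for $1\le i<n$. Hence $\theta_i=y_ig_i/\hP_i$ and $\kappa_i=y_ig_i/\hX_i$ satisfy $0<\kappa_i<\theta_i<1$ for $i<n$.

Now put
\[
p_i=\Phi_i/\hP_i,\qquad s_i=X_i/\hX_i,\qquad z_i=h_i/(y_ig_i).
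\]
Then $p_n=s_n=z_n$ and $p_1\ge0=s_1$. For $i<n$, \eqref{PhiX} and \eqref{lin} become
\begin{equation}\label{sys}
\begin{split}
z_i&=A_iz_{i+1}+B_ip_{i+1}+B_i's_{i+1}-F_i,\\
p_i&=(1-\theta_i)p_{i+1}+\theta_iz_i,\qquad s_i=(1-\kappa_i)s_{i+1}+\kappa_iz_i,
\end{split}
\end{equation}
with the positive coefficients
\[
(A_i,B_i,B_i',F_i)=\frac1{y_ig_i}\Big(\frac{y_{i+1}g_{i+1}}{x_i},\ \frac{u_{i+1}\hP_{i+1}}{a_1},\ \frac{v_{i+1}\hX_{i+1}}{a_2},\ \Lambda_i\zeta_{i+1}\Big).
\]
Since $x_i\Pi_i=a_1(1-x_i/x_{i-1})$, and similarly for $\bm v$, we have for $i<n$
\[
g_i=\frac{u_{i+2}-u_{i+1}}{x_i}+\frac{v_{i+2}-v_{i+1}}{y_i}+\frac{u_{i+1}x_{i+1}\Pi_{i+1}}{a_1}+\frac{v_{i+1}\hX_{i+1}}{a_2}.
\]
The first two terms vanish if $i=n-1$. Otherwise their sum lies between $g_{i+1}/x_i$ and $g_{i+1}$. It follows that
\begin{equation}\label{sum}
\begin{split}
&A_i+B_i+B_i'\ge1/(x_iy_i)\quad(i<n),\\
&A_i+B_i+B_i'\le1\quad(i\le n-2),\qquad B_{n-1}+B_{n-1}'\le1.
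\end{split}
\end{equation}
We also note two consequences of \eqref{sys}:
\begin{equation}\label{diff}
z_i-s_i=(1-\kappa_i)(z_i-s_{i+1}),\qquad
p_i-s_i=(1-\theta_i)(p_{i+1}-s_{i+1})+(\theta_i-\kappa_i)(z_i-s_{i+1}).
\end{equation}

\begin{lemma}\label{cone}
Suppose that the equilibrium is not linearly unstable.
\begin{enumerate}
\item[\rm(i)] There is no $j$ with $2\le j<n$ and $\max\{p_j,z_j\}\le s_j$.
\item[\rm(ii)] There is $j_*$ with $1\le j_*\le i_*$ such that $X_{j_*}\le0\le\Phi_{j_*}$ and $\Phi_i,X_i>0$ for $j_*<i\le n$. Moreover, $\zeta_{j_*}<\dots<\zeta_n$, and $\Phi_i\le X_i$ for $i>i_*$.
\end{enumerate}
In particular, $\mu_1\ge\nu_1$.
\end{lemma}
\begin{proof}
If $p_j,s_j,z_j\le0$ for some $j\ge2$, then by \eqref{sys} all three sequences are negative at smaller indices, contrary to $s_1=0$. Thus
\begin{equation}\label{pos}
\max\{p_j,s_j,z_j\}>0\qquad(2\le j\le n).
\end{equation}

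(i) If there were such a $j$, then $s_j>0$ by \eqref{pos}, and so $z_{j-1}<s_j$ by \eqref{sum}. By \eqref{diff}, $\max\{p_{j-1},z_{j-1}\}<s_{j-1}$. Repeating this step gives $p_1<s_1$, a contradiction.

(ii) Let $j_*$ be the largest index with $\min\{\Phi_{j_*},X_{j_*}\}\le0$. It exists since $X_1=0$, and $j_*<n$ by \eqref{pos}. By \eqref{PhiX}, $h_{j_*}<0$. If $j_*\ge2$ and $p_{j_*}\le0$, then either \eqref{pos} or (i) fails at $j_*$. Hence $X_{j_*}\le0\le\Phi_{j_*}$ in all cases.

The identity \eqref{hat} also holds for $X$ and $\Phi$. It gives $X_i>\Phi_i$ whenever $j_*\le i<n$ and $i>i_*$. Therefore $j_*\le i_*$. The monotonicity of $\zeta_i$ follows from \eqref{lin}.
\end{proof}

\begin{proposition}\label{explicit}
If $n=2$ or $2r\ge d_2+5q_1$, then the equilibrium is linearly unstable.
\end{proposition}
\begin{proof}
Since $x_1=(a_1-m_1)/d_1=a_1/(a_1-P_2)$, and similarly for $y_1$,
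\[
1-\mu_1=\frac{x_1}{a_1}(m_1-P_2),\qquad1-\nu_1=\frac{y_1}{a_2}(m_1-R_2).
\]
As $R_2\ge P_2$ and $y_1/a_2<x_1/a_1$, the inequality $m_1>P_2$ implies $\mu_1<\nu_1$, and hence instability by Lemma \ref{cone}. If $n=2$, then $P_2=m_2<m_1$, and we are done.

Suppose that $2r\ge d_2+5q_1$, and let $\alpha=(u_2+v_2)/a_2$. By \eqref{g}, $g_i\ge\alpha P_{i+1}\ge\alpha m_{i+1}$ for $i<n$. Summing gives $\sum_{i\ge2}m_i<m_1/\alpha$. Since $m_1<q_1$, we obtain $q_2<q_1(1+1/\alpha)$, and so
\[
r-q_1<u_2+v_2=\alpha a_2<\alpha(d_2+q_1)+q_1.
\]
Thus $\alpha>1/2$. Now $m_n>P_{n+1}$. If $m_{i+1}>P_{i+2}$, then $P_{i+1}\le m_{i+1}+P_{i+2}<2m_{i+1}$, and so $m_i=m_{i+1}+g_i>P_{i+1}$. By induction, $m_1>P_2$.
\end{proof}

\subsection{Long streams}
Fix $r,\bar d,\bar q>0$. In this subsection we consider a sequence of positive equilibria with $n\to\infty$, none of them linearly unstable, in which one species has the rates $(\bar d,\bar q)$ and the other has arbitrary different rates. We will reach a contradiction.

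Passing to a subsequence, we may assume that the fixed species always has the same label, and that $a_2$ is bounded or tends to infinity. The letters $c,C$ denote positive constants that do not vary along the sequence, and $f\asymp g$ means $cg\le f\le Cg$. Whichever species is fixed,
\[
a_1\le C,\qquad1-\beta_1\ge c,\qquad\beta_2\ge c.
\]

By \eqref{ric}, $\sqrt{\mu_i}\le\sqrt{\mu_{i-1}}-e_i$. Since $e_i$ is decreasing,
\begin{equation}\label{e}
e_i\le1/(i\sqrt{\beta_1}).
\end{equation}
Also $e_1>0$, since otherwise \eqref{ric} gives $\mu_i>1$ for all $i$. The same holds for the second species. Hence $\gamma_1,\gamma_2<r$, and $1-\beta_2\le2\sqrt{r/a_2}$. Applying \eqref{e} to the fixed species, we find a fixed $i_0$ such that $u_i+v_i\ge c$ for $i\ge i_0$.

\begin{lemma}\label{decay}
Along a subsequence, there is a fixed $i_1$ such that $g_i\ge cm_{i+1}$ for $i_1\le i<n$.
\end{lemma}
\begin{proof}
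By \eqref{g}, this holds if $a_2$ is bounded, and also if $u_{i_1}\ge c$ along a subsequence for some fixed $i_1$. We rule out the remaining case, in which $a_2\to\infty$, the first species is the fixed one, and $u_i\to0$ for every fixed $i$. In this case $1\le y_i\le1/\beta_2\to1$, and so $v_1\ge c$. Put
\[
\varphi_i=\beta_1^{i/2}u_i,\qquad\psi_i=\beta_2^{i/2}v_i,\qquad\text{so that}\qquad\varphi_{i+1}^2=\mu_i\varphi_i^2,\quad\psi_{i+1}^2=\nu_i\psi_i^2.
\]

\emph{Step 1: the shape of $\varphi$.} For fixed $i$ we have $e_1-e_i\to0$. Thus \eqref{e} gives $\limsup e_1\le0$, and \eqref{ric} gives $\liminf\mu_i\ge1$ for each fixed $i$. Let $\ell<n$ be the largest index with $\mu_\ell\ge\beta_1^{1/5}$. Then $\ell\to\infty$, and
\begin{equation}\label{ell}
x_i\ge\beta_1^{-2/5},\quad\mu_ix_i\ge\beta_1^{-1/5}\quad(i\le\ell),\qquad\beta_1x_{\ell+1}<\beta_1^{3/5}.
\end{equation}
Let $C_0=1/(1-\beta_1^{1/10})$. Using \eqref{ric} backward from $\ell+1$, together with \eqref{e}, we obtain by induction that
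\[
\limsup\sqrt{\mu_{\ell+1-N}}\le1-1/(N+C_0)\qquad\text{for each fixed }N\ge0.
\]
Since $\nu_i\ge\beta_2\to1$, it follows that $\ell-i_*\to\infty$. It also follows that
\begin{equation}\label{grow}
\liminf\varphi_{\ell-N}/\varphi_\ell\ge N/(1+C_0).
\end{equation}
Next, $\varphi_{i+1}-2\varphi_i+\varphi_{i-1}=-e_i\varphi_i$. At the first index $i'$ with $\mu_{i'}<1$ the left side is negative, so $e_i>0$ for $i\le i'$. Thus $\varphi$ is concave up to $i'$ and decreasing afterwards. Hence $\varphi_i/i$ is decreasing.

\emph{Step 2: $\psi_i\asymp1$ for $1\le i\le\ell+1$.} By \eqref{P} and \eqref{ell}, $m_{\ell+1}\ge(1-\beta_1^{3/5})P_{\ell+1}\ge c$. Since $R_i\ge m_i+\beta_2R_{i+1}$ and $1-\beta_2\le C/\sqrt{a_2}$, we get $R_i\ge c\sqrt{a_2}$ for $i\le\ell-\sqrt{a_2}$. On the other hand,
\[
\sum_{i=2}^nR_i/a_2\le\log(v_n/v_1)\le C.
\]
So $\ell\le C\sqrt{a_2}$ and $\beta_2^\ell\ge c$. As $c\le v_i\le r$, the claim follows.

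\emph{Step 3: a contradiction.} Let $Z=\sum_{i=j_*}^\ell\zeta_i$. Sum the identity $\psi_i^2X_i=\psi_i^2h_i+\psi_{i+1}^2X_{i+1}$ starting at $j_*$. By Lemma \ref{cone}(ii) and Step 2,
\[
X_i\le CZ\quad(j_*<i\le\ell+1),\qquad\xi_\ell\le CZ,\qquad\Phi_{\ell+1}\le CZ.
\]
For $j_*\le j\le\ell$ put $T_j=\varphi_{\ell+1}^2\Phi_{\ell+1}+\sum_{i=j}^\ell\varphi_i^2\xi_i$. Then
\[
0\le\varphi_j^2\Phi_j=T_j-\sum_{i=j}^\ell\varphi_i^2\zeta_i.
\]
By \eqref{lin} and \eqref{ell}, $\varphi_i^2\xi_i\le\beta_1^{1/5}\varphi_{i+1}^2\xi_{i+1}+Cu_{i+1}T_{i+1}$ for $j_*\le i<\ell$. Summing over $i$ gives
\[
T_j\le CZ\varphi_\ell^2+C\sum_{j<i\le\ell}u_iT_i.
\]
By \eqref{ell}, $\sum_{i\le\ell}u_i\le C$. The discrete Gronwall inequality now yields
\begin{equation}\label{upper}
\sum_{i=j_*}^\ell\varphi_i^2\zeta_i\le T_{j_*}\le CZ\varphi_\ell^2.
\end{equation}
By \eqref{lin}, $0<\zeta_{i+1}-\zeta_i\le o(Z)$ uniformly for $j_*\le i<\ell$. Since $\ell-j_*\to\infty$, this implies $\zeta_\ell=o(Z)$. As $\zeta_i$ is increasing, for fixed $N$ the indices with $(j_*+\ell)/2\le i\le\ell-N$ contribute at least $Z/2-o(Z)$ to $Z$. At these indices $\varphi_i\ge\varphi_{\ell-N}/2$ by Step 1. So \eqref{upper} bounds $\limsup\varphi_{\ell-N}/\varphi_\ell$ independently of $N$, which contradicts \eqref{grow}.
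\end{proof}

\begin{proposition}\label{long}
For any $r,\bar d,\bar q>0$ there is $n_0$ with the following property. If $n\ge n_0$, one species has the rates $(\bar d,\bar q)$ and the other has different rates, then every positive equilibrium is linearly unstable.
\end{proposition}
\begin{proof}
Otherwise there is a sequence as above, and we pass to the subsequence of Lemma \ref{decay}. Put $\epsilon=1-\beta_1/\beta_2$. This number may tend to zero, so we keep track of it. We will contradict Lemma \ref{cone}(i) at the middle patch.

\emph{Step 1: the coefficients.} By Lemma \ref{decay}, $m_i\ge(1+c)m_{i+1}$ for $i\ge i_1$. Lemma \ref{shape}(i) then gives $P_i\asymp R_i\asymp m_i$. In particular $q_1\asymp q_2\asymp m_1$, and these are $\asymp1$ because one species is fixed. Hence $a_1\asymp1$. By \eqref{g}, $m_{i+1}\asymp m_i$ for $i<n$. Also $g_i\asymp m_i$ for $i\ge i_1$. We claim that
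\begin{equation}\label{Lambda}
\Lambda_i\asymp\epsilon m_i\qquad(1\le i<n).
\end{equation}

For the upper bound, use $\beta_1x_i\ge(1-\epsilon)\beta_2y_i$ and $\beta_2y_i\le1$ in \eqref{P}. This gives
\[
R_i-P_i\le R_{i+1}-P_{i+1}+\epsilon P_{i+1},
\]
so $q_2-q_1\le C\epsilon$. Since $a_k=q_k/(1-\beta_k)$, we get $1-a_1/a_2\le C\epsilon$. Therefore $\Lambda_i=P_{i+1}/a_1-R_{i+1}/a_2\le C\epsilon m_i$.

For the lower bound, $\mu_1\ge\nu_1$ means $y_1/x_1\le\sqrt{1-\epsilon}$. By \eqref{Pi2}, $\Delta_1=m_1\Lambda_1\ge c\epsilon$. Then \eqref{xy} gives $x_i-y_i\ge c\epsilon(x_i-1)$, and so $\Lambda_i\ge c\epsilon P_{i+1}$. This proves \eqref{Lambda}.

We can now fix $i_2\ge i_1$ such that, for $i_2\le i<n$,
\[
x_i\le2,\qquad\mu_i/\nu_i=(1-\epsilon)(1+x_i\Lambda_i)^2\le1-\epsilon/2.
\]
Then $j_*\le i_*<i_2$. For $i_2\le i<n$ we have $\hP_i\asymp\hX_i\asymp m_i$ and
\begin{equation}\label{coef}
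\kappa_i\ge c,\qquad F_i\asymp\epsilon\zeta_{i+1}\le\epsilon,\qquad c\epsilon\le\theta_i-\kappa_i\le n\epsilon.
\end{equation}
For the last pair of bounds, write $\theta_i-\kappa_i=\theta_i(1-\hP_i/\hX_i)$. The lower bound follows from \eqref{hat}. The upper bound holds because $\mu_j\ge(1-\epsilon)\nu_j$ implies $\hP_i\ge(1-\epsilon)^n\hX_i$. Finally, $A_{n-1}\le C$ and $\prod_{i\ge i_2}x_iy_i\le C$.

\emph{Step 2: $s_n\le Cn\epsilon$.} We have $\xi_n>\zeta_n=1$. For $i\ge j_*$, \eqref{lin} gives
\[
h_i\ge\frac{u_i}{u_n}-\frac{v_i}{v_n}\ge-\sum_{j=i}^{n-1}\Lambda_j\ge-C\epsilon.
\]
Since $X_{j_*}\le0$ and $\nu_iX_{i+1}=X_i-h_i$, we get $X_{i_2}\le C\epsilon$, and so $s_{i_2}\le C\epsilon$. Let $b_i$ be the positive part of $\min\{p_i,s_i,z_i\}$. By \eqref{sys} and \eqref{sum}, $b_{i+1}\le x_iy_i(b_i+F_i)$. Iterating from $i_2$ to $n$ proves the claim.

\emph{Step 3: the effect of the outlet decays upstream.} Put $M_n=A_{n-1}s_n$, and $M_i=\max\{p_i-s_i,z_i-s_i,0\}$ for $i<n$. For $i_2\le i<n$ we have $s_{i+1}>0$, so \eqref{sys} and \eqref{sum} give
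\begin{equation}\label{force}
z_i-s_{i+1}\le M_{i+1}-F_i.
\end{equation}
By \eqref{diff}, $M_i\le(1-\kappa_i)M_{i+1}$, and hence $M_i\le Cn\epsilon\,e^{-c(n-i)}$. It follows that $s_i\le s_n+\sum_{j>i}M_j\le Cn\epsilon$. Using \eqref{diff} again, together with $p_n=s_n$ and $\theta_i-\kappa_i\le n\epsilon$, we get
\begin{equation}\label{defect}
p_i-s_i\le Cn^3\epsilon^2e^{-c(n-i)}\qquad(i\ge i_2).
\end{equation}

\emph{Step 4: the middle patch.} Let $j=\lfloor n/2\rfloor$. By \eqref{lin}, $\zeta_i\ge\zeta_{i+1}-Cnm_i$ for $i\ge i_2$. Since $m_i$ decays geometrically, $\zeta_{j+1}\ge1/2$ for large $n$, and so $F_j\ge c\epsilon$. For large $n$, \eqref{force} then gives $z_j-s_{j+1}\le-c\epsilon$. By \eqref{diff}, \eqref{coef} and \eqref{defect},
\[
z_j<s_j,\qquad p_j-s_j\le Cn^3\epsilon^2e^{-cn}-c\epsilon^2<0.
\]
This contradicts Lemma \ref{cone}(i).
\end{proof}

\section{Global dynamics of two competing species}
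We return to the original labels, so that $\bm u$ is the resident. The case $d_2=d_1$ is settled in \cite{CSSW}. We write $q_k^*=q_k^*(d_2)$.

\subsection{Competitive exclusion and bi-stability}
\begin{theorem}\label{main}
Let $r,d_1,q_1>0$. There is $n_0=n_0(r,d_1,q_1)$ with the following property. Suppose that \textbf{H} holds, that $d_2\ne d_1$, and that
\begin{equation}\label{hyp}
n=2,\qquad\text{or}\qquad2r\ge\max\{d_1,d_2\}+5q_1,\qquad\text{or}\qquad n\ge n_0.
\end{equation}
Then for every $q_2>0$ all positive equilibria of \eqref{model} are linearly unstable. Moreover, $q_1^*<q_2^*$, and the following statements hold:
\begin{enumerate}
\item[\rm(i)] If $q_2\ge q_2^*$, then $E_1$ is globally attractive.
\item[\rm(ii)] If $q_2\le q_1^*$, then $E_2$ exists and is globally attractive.
\item[\rm(iii)] If $q_1^*<q_2<q_2^*$, then $E_1$ and $E_2$ are linearly stable and a positive equilibrium exists. For almost all initial data the solution converges to $E_1$ or $E_2$.
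\end{enumerate}
\end{theorem}
\begin{proof}
Instability follows from Propositions \ref{explicit} and \ref{long}. If $\bm e$ is a positive equilibrium and $\bm\chi\gg_K\bm0$ is its principal eigenvector, then for small $\delta>0$ the vector field is $\gg_K\bm0$ at $\bm e+\delta\bm\chi$ and $\ll_K\bm0$ at $\bm e-\delta\bm\chi$.

Let $\mathcal U$ be the set of $q_2$ for which $S_T\bm w\gg_K\bm w$ for some positive $\bm w$ and some $T>0$. This set is open. By Lemma \ref{mono}(i), the orbit of such a $\bm w$ converges to an equilibrium $\bm e\gg_K\bm w$. If $\bm e$ were positive, the orbit would stay below $\bm e-\delta\bm\chi$ for small $\delta$, which is impossible. So $\bm e=E_1$, and hence $\la_1(d_2,q_2,\bm r-\bm u^*)\le0$. Since $\mathcal U$ is open, $\mathcal U\subset(q_1^*,\infty)$. In the same way, the set $\mathcal V$ defined with the reverse order satisfies $\mathcal V\subset(0,q_2^*)$.

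If a positive equilibrium exists, then $q_2\in\mathcal U\cap\mathcal V$. If $E_1$ is globally attractive, then $q_2\in\mathcal U$, as is seen by taking a positive $\bm w\ll_KE_1$. Likewise $q_2\in\mathcal V$ if $E_2$ is globally attractive. Lemmas \ref{known}(i) and \ref{mono}(iii) now give (i) and (ii). These two statements cannot hold for the same $q_2$, so $q_1^*<q_2^*$. The same lemmas, with Lemma \ref{known}(ii), give the first sentence of (iii).

It remains to show that the set $\Gamma$ of positive data converging to neither $E_1$ nor $E_2$ is null. It is relatively closed. Its orbits have positive limit sets, because $\bm0$ is a repeller and $E_1,E_2$ have open basins. Suppose that $\bm w\ll_K\bm w'$ both lie in $\Gamma$, and apply Lemma \ref{mono}(ii).

In the first case let $\bar{\bm w}$ be the $K$-supremum of $\omega(\bm w)$. Then $\bar{\bm w}\ll_K\omega(\bm w')$ and $S_t\bar{\bm w}\ge_K\bar{\bm w}$. Either $\bar{\bm w}$ is a positive equilibrium, or $S_T\bar{\bm w}\gg_K\bar{\bm w}$ for some $T$. In both situations, points arbitrarily near $\bar{\bm w}$ converge to $E_1$. By comparison so do the points of $\omega(\bm w')$, a contradiction.

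In the second case the common limit set is a compact set of linearly unstable equilibria. For some $T$, the derivative of $S_T$ at each of them at least triples the norm of every vector in $K$. This contradicts $S_t\bm w'-S_t\bm w\to\bm0$.

Thus $\Gamma$ meets each line with direction $\gg_K\bm0$ at most once, and it is null by Fubini's theorem.
\end{proof}

\subsection{Coexistence under weak advection}
For $\omega=2\cosh\tau-2$ with $\tau>0$, define
\[
J(\omega)=\sum_{j=1}^{n-1}\frac{\sinh j\tau}{\sinh n\tau}\Big(1-\frac{\sinh j\tau}{\sinh n\tau}\Big).
\]
This is a rational function of $\omega$ that is regular at $0$.

\begin{lemma}\label{J}
If $n\ge3$, then $J$ has exactly one critical point $\omega_n$ in $(0,\infty)$. Moreover, $J'>0$ on $(0,\omega_n)$, $J'<0$ on $(\omega_n,\infty)$, and $J''(\omega_n)<0$.
\end{lemma}
\begin{proof}
Clearly $J>0$, and $J\to0$ as $\omega\to\infty$. Since $\sinh j\tau/\sinh n\tau=\frac jn\big(1+\frac{j^2-n^2}6\omega+O(\omega^2)\big)$, pairing $j$ with $n-j$ gives
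\[
J'(0)=\frac1{12n^2}\sum_{j=1}^{n-1}(2j-n)^2j(n-j)>0.
\]
Summing the geometric series, we find for any $b>0$ that
\begin{align*}
4\sinh\tau\,\sinh^2n\tau\,(J-b)={}&-b\sinh(2n+1)\tau+\sinh2n\tau+b\sinh(2n-1)\tau\\
&-\sinh(n+1)\tau-2\sinh n\tau-\sinh(n-1)\tau+2(n+b)\sinh\tau.
\end{align*}
As a Laurent polynomial in $e^\tau$, the right side has seven sign changes. By Descartes' rule it has at most seven real zeros, counted with multiplicity. It is odd in $\tau$ and vanishes at least to third order at $0$. So $J=b$ has at most two positive roots, counted with multiplicity.

Thus each critical point is nondegenerate and is the only point of $(0,\infty)$ at its level. It is not a local minimum, since $J\to0$. Hence there is at most one critical point, and $J'(0)>0$ shows that there is one.
\end{proof}

\begin{theorem}\label{weak}
Let $n\ge3$, $r>0$, $d_1\ne d_2$ and $d^*=r/\omega_n$. For all sufficiently small $q_1>0$, \textbf{H} holds and the following statements are true:
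\begin{enumerate}
\item[\rm(i)] If $d_1,d_2<d^*$, then all conclusions of Theorem \ref{main} hold.
\item[\rm(ii)] If $d_1,d_2>d^*$, then $q_2^*<q_1^*$. For $q_2^*<q_2<q_1^*$ there is a unique positive equilibrium, which is linearly stable and globally attractive. For $q_2\ge q_1^*$, $E_1$ is globally attractive, and for $q_2\le q_2^*$, $E_2$ is globally attractive.
\item[\rm(iii)] If $d^*$ lies strictly between $d_1$ and $d_2$, there are at most two positive equilibria for each $q_2$. For $q_2$ in a nonempty open interval there are exactly two, one linearly stable and one linearly unstable. On this interval the semi-trivial equilibrium of the slower diffuser is linearly stable, and that of the faster diffuser is linearly unstable.
\end{enumerate}
Whenever $\max\{d_1,d_2\}>d^*$, a linearly stable positive equilibrium exists for an open set of $q_2$. In particular, \textbf{C} is false for every $n\ge3$.
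\end{theorem}
\begin{proof}
The identities \eqref{P}--\eqref{Pi2} and \eqref{Delta}, and Lemma \ref{shape}(i), do not depend on the labels. Write
\[
m_n=q_1\eta,\qquad q_2=q_1\sigma,\qquad u_n=\rho(r-m_n),\qquad v_n=(1-\rho)(r-m_n).
\]
By Lemma \ref{shape}(i), every positive equilibrium has $(\eta,\sigma,\rho)$ in the compact set $[0,1]\times[1/n,n]\times[0,1]$.

Given a point of this set and a small $q_1$, we solve the equations of patches $n,\dots,2$ recursively by \eqref{P}, \eqref{g} and $u_{i-1}=u_i(1-P_i/a_1)$, $v_{i-1}=v_i(1-R_i/a_2)$. The resulting $P_i/q_1$ and $R_i/q_1$ are analytic in $(q_1,\eta,\sigma,\rho)$, including at $q_1=0$. There they both equal the solution $Y_i$ of
\[
Y_{i-1}-2Y_i+Y_{i+1}=\omega(\rho)Y_i,\qquad Y_{n+1}=0,\quad Y_n=\eta,\qquad
\omega(\rho)=r\Big(\frac\rho{d_1}+\frac{1-\rho}{d_2}\Big).
\]
The equations of patch $1$ are $P_1/q_1=1$ and $R_1/q_1=\sigma$. At $q_1=0$ they have a unique solution $(\eta,\sigma)$, which is nondegenerate. It has $\sigma=1$ and $Y_i=\sinh((n+1-i)\tau)/\sinh n\tau$, where $2\cosh\tau-2=\omega(\rho)$.

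By the implicit function theorem and compactness, for small $q_1$ \emph{all} positive equilibria form one analytic curve
\[
(\bm u(\rho),\bm v(\rho)),\qquad q_2=\hat q(\rho),\qquad0<\rho<1,
\]
which extends analytically to $[0,1]$. At $\rho=1$ we have $\bm v=\bm0$ and $\bm u=\bm u^*$, so \textbf{H} holds. There the ratios $y_i$ define a positive eigenvector showing that $\la_1(d_2,\hat q(1),\bm r-\bm u^*)=0$. Thus $\hat q(1)=q_1^*$, and similarly $\hat q(0)=q_2^*$.

Summing \eqref{Delta} over $i$ gives
\[
\hat q(\rho)=q_1+q_1^2\Big(\frac1{d_1}-\frac1{d_2}\Big)J(\omega(\rho))+O(q_1^3)\qquad\text{in }C^2[0,1].
\]
Consequently,
\begin{equation}\label{slope}
q_1^{-2}\hat q'(\rho)\to r\Big(\frac1{d_1}-\frac1{d_2}\Big)^2J'(\omega(\rho))\qquad\text{in }C^1[0,1]\text{ as }q_1\to0.
\end{equation}

Differentiating the equilibrium equations in $\rho$, we get
\[
\mathcal A(\bm u',-\bm v')=\hat q'(\rho)\,(\bm0,Q\bm v).
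\]
Here $(\bm u',-\bm v')\gg\bm0$, since it tends to $(\bm r,\bm r)$ uniformly as $q_1\to0$. Also $Q\bm v\ll\bm0$, since $v_i$ is increasing in $i$. Multiplying by the left Perron vector shows that $s(\mathcal A)$ has the sign of $-\hat q'(\rho)$. In particular, \eqref{slope} gives stable equilibria whenever $\max\{d_1,d_2\}>d^*$.

We now apply Lemma \ref{J}. In case (i), $\hat q'<0$ on $[0,1]$. So all positive equilibria are linearly unstable, and the proof of Theorem \ref{main} applies. In case (ii), $\hat q'>0$ on $[0,1]$, and the assertions follow from Lemmas \ref{known} and \ref{mono}(iii).

In case (iii), $\hat q'$ has exactly one zero, where it changes sign. If $d_1<d_2$, this zero is a maximum of $\hat q$, and we take $\max\{q_1^*,q_2^*\}<q_2<\max\hat q$. If $d_1>d_2$, it is a minimum, and we take $\min\hat q<q_2<\min\{q_1^*,q_2^*\}$. Lemma \ref{known}(ii) gives the stability of $E_1$ and $E_2$.
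\end{proof}

\section{Discussions}
Theorems \ref{main} and \ref{weak} show that \textbf{C} holds for all parameter values if and only if $n=2$. They also show that the hypotheses \eqref{hyp} have the right form. The number $n_0(r,d_1,q_1)$ must tend to infinity as $q_1\to0$, and the term $\max\{d_1,d_2\}$ cannot be dropped. In Theorem \ref{weak}(iii), one species can invade and cannot be invaded, yet it need not exclude its competitor. Thus for $n\ge3$ the two invasion curves do not always determine the global dynamics.

For $n=3$ we have $J=(z^3-z-2)/(z^2-1)^2$ with $z=2+\omega$. So $2+\omega_3$ is the positive root of $z^4=8z+1$, which gives $\omega_3\approx0.040$ and $d^*\approx25r$. Coexistence under weak advection therefore needs fast diffusion, and it occupies a range of $q_2$ of width $O(q_1^2)$. The simulations in \cite{CSSW} use $r=2$, $d_1=1$ and $q_1=0.5$. For these values Theorem \ref{main} proves \textbf{C} for all $d_2\le3/2$, which includes the bistable example given there.

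Some questions remain. Our proof gives no explicit value of $n_0$, and we do not prove uniqueness of the unstable equilibrium in Theorem \ref{main}(iii). We have not classified the dynamics for $n\ge3$ when \eqref{hyp} fails and the advection is not weak. The hostile outlet, case (b) of \cite{CSSW}, is not covered, because the monotonicity in Lemma \ref{shape} fails there.

\begin{thebibliography}{99}
\bibitem{CLW1} S. Chen, J. Liu, and Y. Wu. Evolution of dispersal in advective patchy environments with varying drift rates. arXiv:2301.06638.
\bibitem{CLW2} S. Chen, J. Liu, and Y. Wu. On the impact of spatial heterogeneity and drift rate in a three-patch two-species Lotka-Volterra competition model over a stream. arXiv:2301.06640.
\bibitem{CSSW} S. Chen, J. Shi, Z. Shuai, and Y. Wu. Evolution of dispersal in advective patchy environments. arXiv:2212.01522.
\bibitem{HSW} S. B. Hsu, H. L. Smith, and P. Waltman. Competitive exclusion and coexistence for competitive systems on ordered Banach spaces. \emph{Trans. Amer. Math. Soc.}, 348:4083--4094, 1996.
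\bibitem{LM} K.-Y. Lam and D. Munther. A remark on the global dynamics of competitive systems on ordered Banach spaces. \emph{Proc. Amer. Math. Soc.}, 144:1153--1159, 2016.
\bibitem{LL} Y. Lou and F. Lutscher. Evolution of dispersal in open advective environments. \emph{J. Math. Biol.}, 69:1319--1342, 2014.
\bibitem{LNW} Y. Lou, H. Nie, and Y. Wang. Coexistence and bistability of a competition model in open advective environments. \emph{Math. Biosci.}, 306:10--19, 2018.
\bibitem{LZ} Y. Lou and P. Zhou. Evolution of dispersal in advective homogeneous environment: the effect of boundary conditions. \emph{J. Differential Equations}, 259:141--171, 2015.
\bibitem{Smith} H. L. Smith. \emph{Monotone Dynamical Systems}. American Mathematical Society, Providence, RI, 1995.
\bibitem{YC} W. Yan and S. Chen. Global dynamics of a two-species competition patch model in a Y-shaped river network. arXiv:2502.11348.
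\bibitem{ZZ} P. Zhou and X.-Q. Zhao. Global dynamics of a two species competition model in open stream environments. \emph{J. Dynam. Differential Equations}, 30:613--636, 2018.
\end{thebibliography}
\end{document}
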